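# Colimits of monads beyond set-like categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek proved that over a "set-like" category, where in particular all epimorphisms split, every diagram of mono-preserving monads with arbitrarily large joint pre-fixpoints has a colimit. He asked whether such pre-fixpoints suffice for coproducts over more general categories. We extend his theorem, with suitable forms of the pre-fixpoint hypothesis, to all Grothendieck toposes, Grothendieck abelian categories and locally finitely presentable categories, and to topological spaces. We also show that the hypothesis has to be modified. His question has a negative answer over every non-Boolean Grothendieck topos, and his theorem holds verbatim over a Grothendieck topos exactly when that topos satisfies the axiom of choice.

## 1. Introduction

Categories are locally small, diagrams and families are small, and we assume choice. We write $\mathrm{Mnd}(\mathcal A)$ for the category of all monads on $\mathcal A$, and $K\cdot X$ for a copower. The notation $X\le Y$ means that there is a monomorphism $X\to Y$.

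An object $Z$ is a *pre-fixpoint* of an endofunctor $F$ if $FZ\le Z$. Following [1], a family of endofunctors has *arbitrarily large joint pre-fixpoints* if it satisfies:

> **(P)** For every object $A$ and cardinal $\alpha>0$ there is a joint pre-fixpoint $Z$ with $Z\cong Z+A\cong\alpha\cdot Z$.

A category is *set-like* if it is complete, cocomplete and well-powered, all its epimorphisms split, and its monomorphisms are stable. Stability means that coproducts of monos are monic and that, for a possibly empty chain of monos, the colimit injections and the map induced by any cocone of monos are monic. (Well-poweredness is used tacitly in [1].)

### Known results

* Over a locally presentable category, every diagram of accessible monads has a colimit (Kelly [11]).
* Two monads on $\mathbf{Set}$ with monic units have a coproduct iff they have arbitrarily large joint fixpoints or one of them is an exception monad, up to its value at $\emptyset$ (Adámek, Bowler, Levy and Milius [3]).
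* The main theorem of Adámek [1, 3.9–3.11] concerns set-like $\mathcal A$. It says that (a) $\mathrm{Mnd}(\mathcal A)$ has coequalizers and cointersections of strong epimorphisms, and (b) every diagram of mono-preserving monads satisfying (P) has a colimit.

Adámek also showed that (a) fails for graphs, and that (P) gives coproducts of *separated* monads over cocomplete categories with stable monos. He left open whether (P) suffices for coproducts of general monads over reasonably general categories. I know of no later improvement of these results.

### New results

Call a set $J$ of vertices of a diagram *dominating* if every vertex has an arrow to a vertex in $J$. Examples are the set of all vertices, and the target of a parallel pair. In Theorems A and B, $\mathbb T=(T_i)$ is a diagram of monads on $\mathcal A$, the set $J$ is dominating, and $j$ ranges over $J$.

**Theorem A.** *Let $\mathcal A$ be complete, cocomplete and well-powered, and let $\mathcal B$ be set-like. Let $U:\mathcal A\to\mathcal B$ be a faithful, mono-preserving functor with a right adjoint $R$. If the $T_j$ preserve monos and the endofunctors $UT_jR$ satisfy (P), then $\mathbb T$ has a colimit.*

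Adámek's (b) is the case where $U=\mathrm{Id}$ and $J$ consists of all vertices. Every Grothendieck topos admits such a $U$, by Barr's theorem. For topological spaces, the condition on $UT_jR$ says that, for arbitrarily large $\kappa$, each $T_j$ sends the indiscrete space on $\kappa$ points to a space with at most $\kappa$ points.

The next theorem needs no auxiliary category. Say that an endofunctor *respects* an infinite cardinal $\kappa$ if it preserves $\kappa^+$-presentable objects. For a monad on $\mathbf{Set}$, this says exactly that $\kappa$ is a pre-fixpoint.

**Theorem B.**

1. *Let $\mathcal A$ be locally finitely presentable. Suppose that the $T_j$ preserve monos and jointly respect arbitrarily large cardinals $\kappa$ with $2^{<\kappa}=\kappa$. Then $\mathbb T$ has a colimit.*
2. *Let $\mathcal A$ be a Grothendieck topos or a Grothendieck abelian category. Suppose that the non-accessible $T_j$ preserve monos and, for every $\lambda$, jointly respect some infinite $\kappa=\kappa^\lambda$. Then $\mathbb T$ has a colimit.*
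3. *For $\mathcal A$ as in (2) and a mono-preserving monad $T$, the following are equivalent:*
   * *(i) for every $\lambda$, $T$ respects some infinite $\kappa=\kappa^\lambda$;*
   * *(ii) every diagram whose vertices are copies of $T$ or accessible monads has a colimit;*
   * *(iii) $T$ has a coproduct with every accessible monad.*

Part (1) covers groups, rings, posets and small categories. The equation $2^{<\kappa}=\kappa$ holds for all strong limit cardinals, and under GCH for all infinite cardinals. I do not know whether it can be omitted.

The last two theorems determine what the unmodified condition (P) gives over toposes.

**Theorem C.** *For a Grothendieck topos $\mathcal E$ the following are equivalent:*

1. *$\mathcal E$ is Boolean;*
2. *every family of mono-preserving monads with monic units that satisfies (P) has a coproduct;*
3. *every such pair has a coproduct.*

Thus Adámek's question has a negative answer, even for two mono-preserving monads with monic units on graphs. The new implication is (3)⇒(1). The implication (1)⇒(2) follows by the methods of [1, 3, 8].

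**Theorem D.** *For a Grothendieck topos $\mathcal E$ the following are equivalent:*

1. *all epimorphisms of $\mathcal E$ split;*
2. *$\mathrm{Mnd}(\mathcal E)$ has coequalizers;*
3. *$\mathrm{Mnd}(\mathcal E)$ has cointersections of strong epimorphisms;*
4. *every diagram of mono-preserving monads satisfying (P) has a colimit.*

## 2. Preliminaries

A *$\mathbb T$-algebra* is an object $C$ with Eilenberg–Moore structures $c_i:T_iC\to C$ such that $c_k\circ(T_u)_C=c_i$ for every arrow $u:i\to k$. Homomorphisms preserve all the $c_i$.

**Kelly's criterion** ([11, §§26–27]; see [1, 3.8]). *Over a complete category, $\mathbb T$ has a colimit iff the forgetful functor from $\mathbb T$-algebras has a left adjoint.*

Over a Grothendieck topos, therefore, $\mathbb T$ has no colimit if it has no initial algebra.

**Lemma 2.1.** *Let $\mathcal A$ be complete.*

*(a) Suppose that for every $X$ there is a set $\mathcal K$ of objects such that each morphism from $X$ to a $\mathbb T$-algebra $C$ factors through a homomorphism $B\to C$, with $B$ carried by a member of $\mathcal K$. Then $\mathbb T$ has a colimit.*

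*(b) Let $C$ be a $\mathbb T$-algebra and $m:B\to C$ a mono. If $c_j\circ T_jm$ factors through $m$ for all $j$ in a dominating set, then $B$ is a subalgebra.*

*Proof.* (a) The forgetful functor creates limits, and the hypothesis gives solution sets. Apply the adjoint functor theorem and Kelly's criterion.

(b) For $u:i\to j$ we have $c_i\circ T_im=c_j\circ T_jm\circ(T_u)_B$. So all structure maps restrict to $B$. The required equations hold because $m$ is monic. ∎

We also use the usual *fixed point principle*: if every well-ordered chain in a poset, including the empty one, has a join, then every monotone self-map has a fixed point.

## 3. Proof of Theorem A

We may assume $J\ne\emptyset$. Fix $X\in\mathcal A$ and define endofunctors of $\mathcal A$ and $\mathcal B$ by
$$HY=X+\coprod_jT_jY,\qquad GW=UX+\coprod_jUT_jRW.$$
The functor $G$ preserves monos, and (P) provides a mono $z:GZ\to Z$. Since $U$ is faithful, the unit $Y\to RUY$ is monic. Since $U$ preserves coproducts, this unit induces a natural mono
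$$\theta_Y:UHY\to GUY.$$

Let $C$ be a $\mathbb T$-algebra and $f:X\to C$ a morphism. Put $c=[f,(c_j)]:HC\to C$. We show that $f$ factors through a subalgebra $Y\le RZ$. As $Z$ depends only on $X$, Lemma 2.1(a) then finishes the proof. We use (strong epi, mono)-factorizations, which exist in every complete well-powered category.

Consider triples
$$m:Y\rightarrowtail C,\qquad w:W\rightarrowtail Z,\qquad p:W\twoheadrightarrow UY,$$
with $m,w$ monic and $p$ epic. Put $(m,w,p)\sqsubseteq(m',w',p')$ if there are $a:Y\to Y'$ and $b:W\to W'$ with
$$m'a=m,\qquad w'b=w,\qquad p'b=Ua\circ p.$$
Such $a,b$ are unique. The isomorphism classes of triples form a small poset.

*Chains have joins.* Given a well-ordered chain $(m_k,w_k,p_k)$, put $W=\operatorname{colim}W_k$. The induced map $w:W\to Z$ is monic by stability. Factor $\operatorname{colim}Y_k\to C$ as a strong epi $e$ followed by a mono $m$. As $U$ preserves colimits and epis, $p=Ue\circ\operatorname{colim}p_k$ is epic. The triple $(m,w,p)$ is an upper bound. For any other upper bound, the colimit property gives $b$ and the diagonal fill-in gives $a$. The equation $p'b=Ua\circ p$ holds because it holds on each $W_k$.

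*A monotone map.* Given $(m,w,p)$, factor $c\circ Hm$ as a strong epi $e:HY\to Y^+$ followed by a mono $m^+$. Form the pullback
$$\begin{array}{ccc}
W^+&\xrightarrow{\ r\ }&GW\\
{\scriptstyle q}\downarrow&&\downarrow{\scriptstyle Gp}\\
UHY&\xrightarrow{\ \theta_Y\ }&GUY.
\end{array}$$
Here $r$ is monic. Since $p$ splits, so do $Gp$ and its pullback $q$. Hence
$$(m^+,w^+,p^+)=(m^+,\ z\circ Gw\circ r,\ Ue\circ q)$$
is again a triple.

Suppose that $a,b$ witness $(m,w,p)\sqsubseteq(m',w',p')$. The diagonal fill-in gives $a^+$ with $a^+e=e'\circ Ha$ and $m'^+a^+=m^+$. By naturality of $\theta$, the maps $UHa$ and $Gb$ induce a map $b^+$ between the pullbacks. Then $w'^+b^+=w^+$ and $p'^+b^+=Ua^+\circ p^+$. So the construction is monotone.

Take a fixed point $(m,w,p)$. Then $c\circ Hm$ factors through $m$. Hence $f$ factors through $Y$, and $Y$ is a subalgebra by Lemma 2.1(b). Since $p$ splits, $UY\le W\le Z$. Therefore $Y\le RUY\le RZ$. ∎

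## 4. Proof of Theorem B

### 4.1. Size

Let $\mathcal A$ be locally $\rho$-presentable, with $\rho=\aleph_0$ in part (1). Let $\mathcal G$ be a small full subcategory representing the $\rho$-presentable objects. We identify $\mathcal A$ with the category of functors $\mathcal G^{op}\to\mathbf{Set}$ preserving $\rho$-small limits [6, 1.46]. Put
$$VX=\coprod_{G\in\mathcal G}\mathcal A(G,X),\qquad |X|=|VX|,\qquad\gamma=|\mathrm{mor}\,\mathcal G|+\rho.$$
We call $|X|$ the *size* of $X$.

The functor $V$ preserves $\rho$-directed colimits, and it preserves and reflects monos. A morphism $g$ into $C$ factors through a subobject $B\subseteq C$ iff $Vg$ has its image in $VB$.

Call $\kappa$ *admissible* if $\kappa\ge\gamma$ and $\kappa^{<\rho}=\kappa$. We need three standard facts.

**(S1)** *For admissible $\kappa$, every subset of $VC$ with at most $\kappa$ elements lies in a subobject of size at most $\kappa$.*

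Indeed, close the subset under the action of $\mathcal G$ and under the partial operations that amalgamate compatible families over $\rho$-small limit cones. There are at most $\kappa$ operations, each of arity less than $\rho$.

**(S2)** *For admissible $\kappa$, we have $|X|\le\kappa$ iff $X$ is $\kappa^+$-presentable. These objects are closed under colimits of diagrams with at most $\kappa$ arrows.*

The $\kappa^+$-presentable objects are closed under such colimits [6, 1.16]. If $|X|\le\kappa$, the canonical diagram $\mathcal G/X$ has at most $\kappa$ arrows. Conversely, by (S1), $X$ is the $\kappa^+$-directed union of its subobjects of size at most $\kappa$. If $X$ is $\kappa^+$-presentable, it equals one of them.

**(S3)** *For every accessible endofunctor $K$ there is $\lambda$ such that $K$ respects all infinite $\kappa=\kappa^\lambda$.*

Choose an admissible $\nu$ such that $K$ preserves $\nu^+$-directed colimits. Choose $\lambda\ge\nu$ bounding $|KY|$ for all $|Y|\le\nu$. An object $X$ of size at most $\kappa$ is the $\nu^+$-directed union of at most $\kappa^\nu=\kappa$ subobjects of size at most $\nu$. So $|KX|\le\kappa$.

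### 4.2. Determined elements

In this subsection, $\kappa$ is admissible and $F:\mathcal A\to\mathbf{Set}$ is a mono-preserving functor such that $|FY|\le\kappa$ whenever $|Y|\le\kappa$.

Say that $x\in FB$ is *determined by* $a:A\to B$ if, for all $g,h:B\to Y$,
$$ga=ha\quad\Longrightarrow\quad Fg(x)=Fh(x).$$
This is weaker than lying in the image of $Fa$. The next lemma will replace preservation of colimits of chains. It adapts the almost disjoint family argument used for set functors in [5], and for coproducts of connected objects in [2, 2.11].

**Lemma 4.1.** *Let $\mu$ be an infinite cardinal. Suppose that there is a set $P$ of more than $\kappa$ sequences of length $\mu$ which together have at most $\kappa$ proper initial segments. Let $(a_\alpha:A_\alpha\to B)_{\alpha<\mu}$ be a colimit of a chain of objects of size at most $\kappa$. Then every $x\in FB$ is determined by some $a_\alpha$.*

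*Proof.* Order the proper initial segments $t$ by extension, and let $\ell(t)$ be the length of $t$. Put
$$Q=\operatorname{colim}_tA_{\ell(t)}.$$
By (S2), $|Q|\le\kappa$, so $|FQ|\le\kappa$. For $p\in P$, the colimit injections at the initial segments of $p$ induce a map $e_p:B\to Q$. Since $|P|>\kappa$, there are $p\ne q$ with $Fe_p(x)=Fe_q(x)$. Choose $\alpha$ with $p(\alpha)\ne q(\alpha)$.

Suppose that $g,h:B\to Y$ satisfy $ga_\alpha=ha_\alpha$. To the node $t$ assign $ga_{\ell(t)}$ if $t$ extends $p|_{\alpha+1}$, and $ha_{\ell(t)}$ otherwise. This is a cocone. Indeed, if $s\subseteq t$ and only $t$ extends $p|_{\alpha+1}$, then $\ell(s)\le\alpha$, so $ga_{\ell(s)}=ha_{\ell(s)}$.

The induced map $r:Q\to Y$ satisfies $re_p=g$ and $re_q=h$. Hence $Fg(x)=Fh(x)$. ∎

For a subobject $A\subseteq C$, define $\mathrm{Det}(A)\subseteq FC$ as follows. It consists of the images of all $x\in FB$ determined by the inclusion $A\to B$, where $A\subseteq B\subseteq C$ and $|B|\le\kappa$.

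**Lemma 4.2.** *We have $|\mathrm{Det}(A)|\le\kappa$ in each of the following cases:*

*(a) $\rho=\aleph_0$, $2^{<\kappa}=\kappa$ and $|A|+\gamma<\kappa$;*

*(b) $\mathcal A$ has enough injectives and $A$ embeds in an injective object of size at most $\kappa$.*

*Proof.* (a) We may assume $|C|>\kappa$, since otherwise $|FC|\le\kappa$. Regard $C$ as a first-order structure on $VC$. It has a sort predicate for each object of $\mathcal G$, a relation for the action of each arrow, and a constant for each element of $VA$. This language has fewer than $\kappa$ symbols.

We use the existence and universality of special models [7, §5.1]. If $\kappa=2^{<\kappa}$ is uncountable, a complete theory with infinite models and fewer than $\kappa$ symbols has a model of cardinality $\kappa$ into which all its models of cardinality at most $\kappa$ embed elementarily.

Take such a model for the theory of $C$, and discard the elements having no sort. Functoriality and preservation of any given finite limit are first-order conditions. We therefore obtain an object $M\in\mathcal A$ with $|M|\le\kappa$, and the constants give a map $e:A\to M$. By the downward Löwenheim–Skolem theorem, every $B$ with $A\subseteq B\subseteq C$ and $|B|\le\kappa$ lies in an elementary substructure of $C$ of cardinality at most $\kappa$. Hence $e$ extends to a mono $B\to M$.

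For each $y\in\mathrm{Det}(A)$ choose a witness $x\in FB$ and an extension $k:B\to M$ of $e$. Put $\varphi(y)=Fk(x)\in FM$. It suffices to show that $\varphi$ is injective.

Suppose $\varphi(y)=\varphi(y')$, with witnesses $x\in FB$ and $x'\in FB'$. Choose $B''\subseteq C$ of size at most $\kappa$ containing $B$ and $B'$, and a mono $k'':B''\to M$ extending $e$. Since $x$ and $x'$ are determined by $A$, the map $Fk''$ sends their images in $FB''$ to $\varphi(y)$ and $\varphi(y')$. As $Fk''$ is injective, these images coincide. So $y=y'$.

(b) Let $a:A\to C$ be the inclusion. Choose monos $e:A\to M$ and $n:C\to M'$ into injective objects, with $|M|\le\kappa$. There are $k:C\to M$ with $ka=e$ and $l:M\to M'$ with $le=na$. Thus $lka=na$.

Every $y\in\mathrm{Det}(A)$ is determined by $a$, so $Fl(Fk(y))=Fn(y)$. Since $Fn$ is injective, $Fk$ maps $\mathrm{Det}(A)$ injectively into $FM$. ∎

### 4.3. Injective and universal objects

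**Lemma 4.3.** *Let $\mathcal A$ be a Grothendieck topos or a Grothendieck abelian category.*

*(a) There is an accessible endofunctor $E$ such that $EX$ is injective and $X\le EX$ for all $X$.*

*(b) There is an accessible functor $L:\mathbf{Set}\to\mathcal A$ such that, for all sufficiently large $\kappa$, $|Y|\le\kappa$ implies $Y\le L\kappa$.*

*Proof for a topos.* Let $EX$ be the partial map classifier of $X$. It contains $X$ and is injective. The functor $E$ is the dependent product along $\top:1\to\Omega$ followed by the forgetful functor $\mathcal A/\Omega\to\mathcal A$. Both are adjoints between locally presentable categories, hence accessible.

Barr's theorem [12, IX.9] gives a geometric morphism $p:\mathcal B\to\mathcal A$ with $p^*$ faithful, where $\mathcal B$ is the topos of sheaves on a complete Boolean algebra. In $\mathcal B$, epis split and the subterminal objects generate. So every object of $\mathcal B$ embeds in a copower of $1$. Put $LK=p_*(K\cdot1)$.

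Let $\kappa$ be infinite with $p^*G\le\kappa\cdot1$ for all $G\in\mathcal G$. If $|Y|\le\kappa$, then $p^*Y$ is a quotient, hence a subobject, of a coproduct of at most $\kappa$ objects $p^*G$. Thus $p^*Y\le\kappa\cdot1$, and $Y\le p_*p^*Y\le L\kappa$.

*Proof for an abelian category.* Let $E$ be Grothendieck's injective embedding [9, 1.10.1]. For a generator $G_0$, it iterates, a fixed ordinal number of times, the pushout of
$$X\longleftarrow\bigoplus_{A\subseteq G_0}\mathcal A(A,X)\cdot A\longrightarrow\bigoplus_{A\subseteq G_0}\mathcal A(A,X)\cdot G_0.$$
It is accessible, since accessible functors are closed under composition and small colimits.

Let $\Gamma$ be the direct sum of a representative set of quotients of objects of $\mathcal G$, and put $LK=E(K\cdot\Gamma)$. Given $Y$ with $|Y|\le\kappa$, choose a maximal independent family of nonzero images of maps $G\to Y$, with $G\in\mathcal G$. It has at most $\kappa$ members, and its sum $S$ is essential in $Y$. A mono $S\to\kappa\cdot\Gamma\to L\kappa$ extends to $Y$, and the extension is monic because $S$ is essential. ∎

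### 4.4. Parts (1) and (2)

Fix $X$. We choose $\kappa$ and show that every $f:X\to C$ into a $\mathbb T$-algebra factors through a subalgebra of size at most $\kappa$. This suffices by Lemma 2.1(a).

**Part (1).** Choose $\kappa>\gamma+|X|+|J|$ as in the hypothesis. Put $F=\coprod_jVT_j$, and let $c:FC\to VC$ be induced by the $c_j$. By (S2), §4.2 applies to $F$.

Let $\mu=\operatorname{cf}\kappa$. Choose a strictly increasing sequence $(\delta_\alpha)_{\alpha<\mu}$ of infinite ordinals cofinal in $\kappa$, consisting of cardinals if $\kappa$ is singular. The set $P=\prod_{\alpha<\mu}\delta_\alpha$ has more than $\kappa$ elements, by Cantor's theorem if $\kappa$ is regular and by König's theorem otherwise. It has at most $2^{|\delta_\alpha|}\le\kappa$ initial segments of length $\alpha$. So it satisfies the hypothesis of Lemma 4.1.

We recursively choose subobjects $A_\alpha\subseteq C$ of size less than $\kappa$, for $\alpha<\mu$. Once $A_\alpha$ is chosen, put
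$$S_\alpha=\operatorname{im}(Vf)\cup c[\mathrm{Det}(A_\alpha)]$$
and fix an injection $\iota_\alpha:S_\alpha\to\kappa$, using Lemma 4.2(a). We require $VA_\alpha$ to contain
$$\bigcup_{\beta<\alpha}\Big(VA_\beta\cup\{s\in S_\beta:\iota_\beta(s)<\delta_\alpha\}\Big).$$
This set has fewer than $\kappa$ elements because $\alpha<\operatorname{cf}\kappa$. Every cardinal at least $\gamma$ is admissible here, so (S1) provides $A_\alpha$.

Let $m:B\to C$ be the union of the chain. Then $|B|\le\kappa$, and $VB$ contains every $S_\alpha$. In particular, $f$ factors through $B$. By Lemma 4.1, each $x\in FB$ is determined by some $A_\alpha$. Hence $c(Fm(x))\in S_\alpha\subseteq VB$. By Lemma 2.1(b), $B$ is a subalgebra.

**Part (2).** Choose $\lambda\ge\gamma+|X|+|J|$ so large that (S3) holds with this $\lambda$ for $E$ and all accessible $T_j$, and that these $T_j$ preserve $\lambda^+$-directed colimits. Choose $\kappa=\kappa^\lambda$ as in the hypothesis. It is admissible, and it is respected by $E$ and by all $T_j$.

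Let $\mu$ be the least cardinal with $\kappa^\mu>\kappa$. Then $\lambda<\mu\le\kappa$. Moreover, $\mu$ is regular: otherwise, writing $\mu$ as a sum of $\operatorname{cf}\mu$ smaller cardinals would give $\kappa^\mu\le\kappa^{\operatorname{cf}\mu}=\kappa$. The set of all maps $\mu\to\kappa$ satisfies the hypothesis of Lemma 4.1.

Let $F$ and $F'$ be the coproducts of the $VT_j$ over the non-accessible and the accessible $T_j$, respectively. Let $c:FC\to VC$ and $c':F'C\to VC$ be induced by the $c_j$. By Lemma 4.2(b) and (S1), there is an increasing chain of subobjects $m_\alpha:A_\alpha\to C$, for $\alpha<\mu$, of size at most $\kappa$, with
$$VA_{\alpha+1}\supseteq\operatorname{im}(Vf)\cup c[\mathrm{Det}(A_\alpha)]\cup\operatorname{im}(c'\circ F'm_\alpha).$$

Since $\mu>\rho$ is regular, the colimit of the chain is a subobject $m:B\to C$ with $VB=\bigcup VA_\alpha$. It has size at most $\kappa$, and $f$ factors through it. The map $c\circ Fm$ lands in $VB$ by Lemma 4.1. The map $c'\circ F'm$ lands in $VB$ because $F'$ preserves the colimit of the chain. So $B$ is a subalgebra. ∎

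### 4.5. Part (3)

Part (2) gives (i)⇒(ii), and (ii)⇒(iii) is trivial. Assume (iii). We use the description of sums with free monads from [10].

It suffices to treat $\lambda\ge\gamma$ so large that Lemma 4.3(b) applies to all $\kappa\ge\lambda$. The functor
$$KX=L\big((2+VX)^\lambda\big)$$
is accessible. It therefore generates an accessible free monad, whose Eilenberg–Moore algebras are the $K$-algebras [11].

By (iii) and Kelly's criterion, there is an initial object $Z$ among $T$-algebras equipped with a map $KZ\to Z$. These are exactly the algebras for the endofunctor of $\mathcal A^T$ that sends $Z$ to the free $T$-algebra on $KZ$. Lambek's lemma gives $TKZ\cong Z$.

Put $\kappa=(2+|Z|)^\lambda$, so that $\kappa^\lambda=\kappa$. If $|Y|\le\kappa$, then $Y\le L\kappa\cong KZ$. Hence $TY\le TKZ\cong Z$, and $|TY|\le\kappa$. By (S2), $T$ respects $\kappa$. ∎

## 5. Proof of Theorem C

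### 5.1. Two tools

The first tool is the free-algebra theorem of [13]; see also [1, 2.14–2.17].

**(F)** *Let $H$ be a mono-preserving endofunctor of a Grothendieck topos. Suppose that for every $X$ there is $Z$ with $X+HZ\le Z$. Then free $H$-algebras exist. Their monad $H^*$ preserves monos, has a monic unit, and has the $H$-algebras as its Eilenberg–Moore algebras. Moreover, $X+HZ\le Z$ implies $H^*X\le Z$.*

The last assertion holds because a mono $X+HZ\to Z$ induces, by transfinite induction, a cocone of monos from the free-algebra chain of $X$ to $Z$.

The second tool is a form of the Burali-Forti argument. Let $\mathcal P$ be the covariant power-set functor. A $\mathcal P$-algebra is any map $a:\mathcal PM\to M$.

**Lemma 5.1.** *Suppose that a category $\mathcal C$ has a functor to $\mathcal P$-algebras, and that there are arbitrarily large sets $M$ such that every $\mathcal P$-algebra on $M$ is a value of this functor. Then $\mathcal C$ has no initial object.*

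*Proof.* In any $\mathcal P$-algebra define $e_\alpha=a(\{e_\beta:\beta<\alpha\})$ for all ordinals $\alpha$. Homomorphisms preserve these elements.

Identify $M$ with its cardinal, and put $a(\Phi)=\min(M\setminus\Phi)$ for $\Phi\ne M$, with $a(M)$ arbitrary. Then $e_\alpha=\alpha$ for $\alpha\in M$, so every homomorphism into $(M,a)$ is surjective. The value of the functor at an initial object would thus map onto arbitrarily large sets. ∎

### 5.2. Dense truth values

Let $\mathcal E$ be a non-Boolean Grothendieck topos, and put
$$D=\{p\in\Omega:\neg\neg p\}.$$
This is a submonoid of $(\Omega,\wedge,\top)$. We use two properties of its unit $\top:1\to D$.

* It is not invertible. Otherwise $p\vee\neg p$, which always lies in $D$, would always be true.
* Every subobject of $D$ disjoint from $\top$ is $0$, since both $\neg p$ and $\neg\neg p$ hold on it.

For a point $x:1\to X$ put
$$\Lambda(X,x)=\{f:D\to X\mid f\top=x\}.$$
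Define $N:\mathcal E\to\mathbf{Set}$ by
$$NX=\{(x,\Phi)\mid x:1\to X,\ \Phi\subseteq\Lambda(X,x)\},\qquad Ng(x,\Phi)=(gx,\{gf:f\in\Phi\}).$$
The functor $N$ preserves monos.

**Lemma 5.2.**

*(a) For a set $K$, the point $o=(\top)_{k\in K}$ of $D^K$ satisfies $|\Lambda(D^K,o)|\ge|K|$.*

*(b) For every object $A$ and cardinal $\alpha>0$ there is $Z$ with*
$$Z\cong Z+A\cong Z+1\cong Z+Z\cong\alpha\cdot Z,\qquad D\times Z\le Z,\qquad NZ\cdot Z\le Z.$$

*Proof.* (a) For $k\in K$, take the map $D\to D^K$ whose $k$-th component is the identity and whose other components are constantly $\top$. These maps are distinct because $\top$ is not invertible.

(b) Let $\lambda$ be an infinite cardinal bounding the number of subobjects of $1$. Put
$$Y=\coprod_{n<\omega}D^n\times(A+1).$$
Choose an infinite $\kappa=\kappa^\lambda$ with $\kappa\ge\alpha+|N(\lambda\cdot Y)|$, and let $Z=\kappa\cdot Y$. The isomorphisms hold because $A$ and $1$ are summands of $Y$. Also $D\times Y\le Y$, so $D\times Z\le Z$.

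Let $(x,\Phi)\in NZ$. The preimages under $x$ of the $\kappa$ copies of $Y$ are pairwise disjoint subobjects of $1$, so at most $\lambda$ of them are nonzero. Hence $x$ factors through a subcoproduct $Z'$ of $\lambda$ copies.

For $f\in\Phi$, the preimage under $f$ of the complement of $Z'$ is disjoint from $\top$, hence is $0$. So every $f\in\Phi$ factors through the same $Z'$, and $(x,\Phi)$ comes from $NZ'$. Consequently
$$|NZ|\le\kappa^\lambda\cdot|N(\lambda\cdot Y)|\le\kappa,$$
and $NZ\cdot Z\le\kappa\cdot Z\cong Z$. ∎

### 5.3. The implication (3)⇒(1)

Let $\mathcal E$ be non-Boolean. We construct two monads violating (3).

**The monad $T$.** Let $TX=D\times X$ be the monad of actions of the monoid $D$. It preserves monos and has a monic unit.

**The monad $S$.** Let $\mathcal S$ be the category of objects $X$ equipped with a point $o:1\to X$ and endomorphisms $u_z:X\to X$, for $z\in NX$, such that $u_zo=o$. A homomorphism $g$ preserves $o$ and satisfies $gu_z=u_{Ng(z)}g$.

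To construct free objects, put $HY=N(1+Y)\cdot Y$. This functor preserves monos. For $Z$ as in Lemma 5.2(b) we have $HZ\le Z$, and hence
$$A+HZ\le Z,\qquad Z+HZ\le Z.$$
By (F), $H^*$ exists and $H^*Z\le Z$.

Let $Y=H^*X$, with structure maps $y_z:Y\to Y$ for $z\in N(1+Y)$. Make $1+Y$ an object of $\mathcal S$ by taking the left injection as $o$ and putting $u_z=1+y_z$.

Any $C\in\mathcal S$ becomes an $H$-algebra by letting $z\in N(1+C)$ act as $u_{N[o,\mathrm{id}](z)}$. A map $[o,g]:1+Y\to C$ is a homomorphism in $\mathcal S$ iff
$$gy_z=u_{N[o,g](z)}\,g\qquad\text{for all }z\in N(1+Y).$$
Since $[o,g]=[o,\mathrm{id}]\circ(1+g)$, this says exactly that $g$ is an $H$-homomorphism. So $1+H^*X$ is free on $X$ in $\mathcal S$.

The resulting monad has underlying functor $S=1+H^*$. It preserves monos and has a monic unit.

The category $\mathcal S$ is monadic over $\mathcal E$. To see this, note that it is the full subcategory of algebras for $X\mapsto1+NX\cdot X$ defined by the equations $u_zo=o$. The forgetful functor of the algebras for any endofunctor creates absolute coequalizers. The equations pass along any homomorphism $q$ that is a split epi in $\mathcal E$, because $Nq$ is then surjective. So Beck's theorem applies.

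**The pair satisfies (P).** For $Z$ as above, $TZ\le Z$ and $SZ\le1+Z\cong Z$.

**The pair has no coproduct.** An algebra for the pair is an object $X\in\mathcal S$ together with a $D$-action. Define $\delta:D\to X$ by $\delta(p)=p\cdot o$, so that $\delta\top=o$. Then
$$\mathcal P\Lambda(X,o)\to\Lambda(X,o),\qquad\Phi\mapsto u_{(o,\Phi)}\circ\delta$$
is a $\mathcal P$-algebra. Homomorphisms preserve $o$, $\delta$ and the $u_z$, so this construction is functorial.

Take $X=D^K$ with $K\ne\emptyset$, the point $o=(\top)_k$ and the coordinatewise action. Then $\delta$ is the diagonal, so a projection $\pi:D^K\to D$ satisfies $\pi\delta=\mathrm{id}$ and $\pi o=\top$.

Given any $\mathcal P$-algebra structure $a$ on $\Lambda(X,o)$, put
$$u_{(o,\Phi)}=a(\Phi)\circ\pi,$$
and let all other $u_z$ be the identity. These maps fix $o$, and the induced $\mathcal P$-algebra structure is $a$.

By Lemmas 5.1 and 5.2(a), the pair has no initial algebra. By Kelly's criterion it has no coproduct. ∎

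For graphs, $D$ has one vertex and two loops, so $T$ is the finitary monad that doubles every edge.

### 5.4. The implications (1)⇒(2)⇒(3)

Only (1)⇒(2) needs proof. We use the layered construction of [8, 3, 1]. Let $\mathcal E$ be Boolean, and let $(T_i)_{i\in I}$ be a nonempty family as in (2). Write $T_iY=Y+\bar T_iY$, with the unit $\eta$ as left injection.

For a mono $m:Y\to Y'$, the naturality square of $\eta$ is a pullback. Indeed, let $u,v$ be the cokernel pair of $m$, and suppose $T_im\circ a=\eta b$. Then $\eta ub=\eta vb$, so $ub=vb$. Thus $b=mb'$ for some $b'$, and $a=\eta b'$ because $T_im$ is monic. It follows that $T_im$ restricts to a mono $\bar T_iY\to\bar T_iY'$.

Fix $X$. By (P), choose $Z$, an isomorphism $X+I\cdot Z\cong Z$, and monos $\bar T_iZ\to Z$. Let $f:X\to C$ be a morphism to an algebra for the family.

Order the families $(W_i\subseteq Z,\ h_i:W_i\to C)_{i\in I}$ by extension. Chains have joins, given by unions. For such a family put
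$$Y_i=X+\coprod_{k\ne i}W_k\subseteq X+I\cdot Z\cong Z,\qquad g_i=[f,(h_k)_{k\ne i}]:Y_i\to C.$$
Define a new family by the subobjects $\bar T_iY_i\to\bar T_iZ\to Z$ and the restrictions to them of $c_i\circ T_ig_i$. This operation is monotone, so it has a fixed point.

At a fixed point, the object $W=X+\coprod_kW_k$ satisfies
$$W\cong Y_i+\bar T_iY_i=T_iY_i$$
for every $i$. Transport the free $T_i$-algebra structure to $W$. Under this isomorphism, $h=[f,(h_k)_k]:W\to C$ becomes $c_i\circ T_ig_i$, so it is a $T_i$-homomorphism. Thus $f$ factors through a homomorphism with domain $W\le Z$, and Lemma 2.1(a) applies. ∎

## 6. Proof of Theorem D

A Grothendieck topos satisfying (1) is set-like, so (2)–(4) follow from Adámek's theorem.

Suppose that (1) fails. We shall find mono-preserving endofunctors $H',H$ and natural transformations $\sigma,\tau:H'\to H$ with two properties.

* **(I)** For all $X$ and $\alpha>0$ there is $Z\cong Z+X\cong\alpha\cdot Z$ with $Z+H'Z+HZ\le Z$.
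* **(II)** The category $\mathcal C$ of $H$-algebras $(X,a)$ with $a\sigma_X=a\tau_X$ has no initial object.

These suffice. By (I) and (F), the free monads on $H'$, $H$ and $H'+H$ exist, preserve monos and satisfy (P). The algebras for the induced parallel pair $(H')^*\rightrightarrows H^*$ form the category $\mathcal C$. So this pair has no coequalizer, and (2) and (4) fail.

The transformations $[\sigma,\mathrm{id}]$ and $[\tau,\mathrm{id}]$ induce two split epis $(H'+H)^*\to H^*$. The algebras for this span again form $\mathcal C$, so (3) fails too. This passage to free monads follows the graph examples of [1, 3.12–3.13].

**Case 1: $\mathcal E$ is not Boolean.** With $D$ and $N$ from §5.2, put
$$HX=1+NX\cdot D,\qquad H'X=NX\cdot1.$$
Let $\sigma$ be $NX\cdot\top$ followed by the right injection, and let $\tau$ be the map into the left summand.

The objects $Z$ of Lemma 5.2(b) satisfy $1\le Z$ and $D\le Z$. Hence $H'Z\le Z$ and $HZ\le Z$, which gives (I).

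An object of $\mathcal C$ is a pointed object $(X,o)$ with an arbitrary function $b:NX\to\Lambda(X,o)$. Sending it to the structure $\Phi\mapsto b(o,\Phi)$ on $\Lambda(X,o)$ defines a functor to $\mathcal P$-algebras. Every structure on $\Lambda(X,o)$ arises in this way. Lemmas 5.1 and 5.2(a) give (II).

**Case 2: $\mathcal E$ is Boolean.** We first find an object $A\ne0$ with no nonzero subterminal subobject.

Let $e:P\to Q$ be a non-split epi. By Zorn's lemma it has a maximal partial section, defined on some $Q'\subsetneq Q$. Let $A$ be the preimage of the complement of $Q'$. Then $A\ne0$. If $W\subseteq A$ is subterminal, then $e|_W$ is monic, so the section extends to $Q'+e(W)$. Maximality forces $W=0$.

Let $B\ne0$ be the image of $A\to1$. Then $A\to B$ is the coequalizer of the two projections $A\times A\rightrightarrows A$. Put
$$MX=\mathcal P\big(\mathcal E(B,X)\big),\qquad HX=MX\cdot A,\qquad H'X=MX\cdot(A\times A),$$
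and let $\sigma,\tau$ be induced by the projections. These functors preserve monos.

To prove (I), put $\beta=\alpha+\aleph_0$, choose $\kappa\ge\beta+|M(\beta\cdot X)|$, and let
$$Z=\beta\cdot X+\kappa\cdot(A+A\times A).$$
Under any map $B\to Z$, the preimage of a summand $A$ or $A\times A$ is a subterminal object with a map to $A$. That map is monic, so the preimage is $0$. Hence $MZ\cong M(\beta\cdot X)$, and $H'Z+HZ\le Z$. Since $Z\cong Z+Z\cong Z+X\cong\alpha\cdot Z$, property (I) follows.

An object of $\mathcal C$ is an object $X$ with a map $MX\cdot B\to X$. Equivalently, it is $X$ with an arbitrary $\mathcal P$-algebra structure on $\mathcal E(B,X)$. Homomorphisms induce $\mathcal P$-homomorphisms. As $B\ne0$, we have $|\mathcal E(B,K\cdot B)|\ge|K|$ for every set $K$. Lemma 5.1 gives (II). ∎
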